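\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Beyond the variance criterion: rare blobs break KPZ scaling up to $\tau=7/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interfaces built from extended objects are known mostly through simulations. For the deposition of Eden blobs with sizes $P(s)\sim s^{-\tau}$, $s\le L$, recent simulations indicate nonuniversal exponents for $\tau<3$ and Kardar--Parisi--Zhang (KPZ) behavior for $\tau\ge3$. We treat this model rigorously. We prove that KPZ scaling is impossible for every $2\le\tau<7/2$, so a finite variance of $s$ does not restore it. We also prove that the local roughness exponent is at least $1/(\tau-1)$ for $2<\tau<3$, and that the growth exponent is at least $1/(2\tau-3)$ for $5/2<\tau<3$. Both bounds exceed the KPZ values. Finally, for $\tau<5/2$ we obtain the exact law of the early-time width, which violates Family--Vicsek scaling. This size dependence disappears for $\tau>5/2$. The exact saturation exponents remain open.
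\end{abstract}

\maketitle

\section{Introduction}

Kinetic roughening owes its success to the fact that a few exponents describe very different growth processes~\cite{BS}. In one dimension, a local rule with lateral growth is expected to fall in the Kardar--Parisi--Zhang (KPZ) class~\cite{KPZ}, with $\alpha=1/2$, $\beta=1/3$ and $z=3/2$. Its width should then follow the Family--Vicsek (FV) ansatz~\cite{FV}.

This expectation relies on narrowly distributed noise. Zhang~\cite{Zhang} found that noise with a tail $\ell^{-\mu-1}$ changes the exponents, and the scaling argument of Zhang and Krug~\cite{Zhang,Krug} gives $\alpha=3/(\mu+1)$ for $\mu<5$. Lam and Sander~\cite{LS} analyzed how single rare events dominate the width, while simulations of rods~\cite{Buldyrev} suggested an earlier return to KPZ behavior. In these models a rare event is tall but narrow.

Marquis, Gallotti and Barthelemy~\cite{MGB} recently considered events that are both tall and wide, namely compact blobs with a power-law distribution of areas. From simulations they concluded that the exponents depend on $\tau$ for $\tau<3$, and that KPZ scaling returns for $\tau\ge3$. They attributed the failure of the FV collapse to a second length $\zeta$, the size of the largest blob, and left the corresponding scaling function open.

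Much less has been proved. For monomers, the height variance is known to lie between $c\log t$~\cite{Penrose} and $Ct$~\cite{Sudijono}. Scaling limits are known for point-like weights or rods of infinite variance~\cite{HM,CDS}. We know of no rigorous fluctuation result for blobs whose width is also broadly distributed.

Here we prove that the model of Ref.~\cite{MGB} is nonuniversal for $\tau<3$, show that KPZ scaling fails on the larger range $\tau<7/2$, and solve its early-time regime. Complete proofs are given in the Appendices.

\section{Model}

The substrate is a ring of $L$ columns with heights $h(x,0)=0$. Above each column, blobs arrive at the times of a Poisson process of rate one. A blob is an Eden cluster~\cite{Eden} of $s$ cells whose seed lies in that column, with
\begin{equation}
P(s)\propto s^{-\tau},\qquad 1\le s\le L,\qquad \tau\ge2 .
\end{equation}
It falls rigidly and stops at the lowest position in which each of its cells lies above the current heights of its own column and of the two adjacent ones. For $s=1$ this is the rule $h(x)\to1+\max_{|x'-x|\le1}h(x')$.

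This is the model of Ref.~\cite{MGB}, cutoff included, except that the number of blobs at time $t$ is Poisson with mean $Lt$ instead of being fixed. By $L=\infty$ we mean the infinite line without cutoff. We write
\begin{equation}
\mu=2(\tau-1),\qquad p_0=\Big(\sum_{s\ge1}s^{-\tau}\Big)^{-1},
\end{equation}
so that $\mu$ is the tail exponent of the linear size $\sqrt s$. Throughout, $L$ is large, and $c,C>0$ denote constants independent of $L$ and $t$.

\section{Exponents}

We denote by $\overline h$ and $h_{\max}$ the mean and the maximum of the profile, and by
\begin{equation}
W^2(L,t)=\frac1L\sum_x\big[h(x,t)-\overline h(t)\big]^2
\end{equation}
its squared width. KPZ scaling states that at times of order $L^{3/2}$, the rescaled interface
\begin{equation}\label{eq:kpz}
L^{-1/2}\big[h(Lx,L^{3/2}u)-a_L(u)\big]
\end{equation}
approaches a continuous random field, for some deterministic centering $a_L$. Our main result excludes this.

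\begin{theorem}\label{th:nogo}
There is a constant $\eta>0$ with the following property. Let $\Lambda\le L/2$ be an integer such that, at each time $u\in[t/3,2t/3]$, the event
\begin{equation}\label{eq:smooth}
\max_{|x-x'|\le\Lambda}|h(x,u)-h(x',u)|\le\eta\sqrt L
\end{equation}
has probability at least $1/2$. Then
\begin{equation}\label{eq:main}
\Var h_{\max}(t)\ge c\,t\,L^{1-\tau}\Lambda^2 .
\end{equation}
If $2\le\tau<7/2$, then for no centering and no sequence $L\to\infty$ does the field~\eqref{eq:kpz} converge in law to a continuous field, in the uniform norm over the ring and $u\in[1/3,1]$.
\end{theorem}

The mechanism is simple. On a KPZ interface $\Lambda$ is of order $L$, and a blob with $s\sim L$ is as tall as the interface is rough. It therefore has a finite chance of raising the whole future surface by $\sqrt L$. About $L^{7/2-\tau}$ such blobs arrive within a time $L^{3/2}$, and the fluctuations of their number are too large unless $\tau\ge7/2$.

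The same inequality can be read in terms of exponents. The covariance of the heights of two randomly chosen columns is $\Var\overline h$, and the variance of one height is $\Var\overline h+\langle W^2\rangle$.

\begin{corollary}
Suppose that the roughness is at most that of KPZ, in the sense that for some $p>2$ and $A<\infty$,
\begin{equation}\label{eq:holder}
\big\langle|h(x+r,t)-h(x,t)|^p\big\rangle\le A\,r^{p/2}
\end{equation}
for all $L$, $r$ and $t$. Then $\Var\overline h\ge\langle W^2\rangle$ for all $t\ge CL^{\tau-2}$.
\end{corollary}

The correlation length $\xi\sim t^{1/z}$ has then reached the system size by the time $CL^{\tau-2}$. In this sense,
\begin{equation}
\alpha=\tfrac12\quad\Longrightarrow\quad z\le\tau-2 .
\end{equation}
At $\tau=3$ and $\tau=3.25$ this gives $z\le1$ and $z\le1.25$, whereas the fits of Ref.~\cite{MGB} give $\alpha\approx0.5$ together with $z\approx1.5$. The KPZ behavior seen there cannot persist as $L\to\infty$. Note that $\tau=7/2$ corresponds to $\mu=5$, the threshold predicted by Krug~\cite{Krug}.

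Theorem~\ref{th:nogo} does not say which exponent departs from its KPZ value. For $\tau<3$ we can bound the growth and the roughness separately. Let $\mathcal R(r,t)$ be the difference between the highest and the lowest column in the window $|x|\le r$.

\begin{theorem}\label{th:bounds}
(a) For $\tau>5/2$, the limit $W_\infty^2(t)=\lim_{L\to\infty}\langle W^2(L,t)\rangle$ exists and is finite. If $5/2<\tau\le3$, then for large $t$,
\begin{equation}\label{eq:beta}
\sup_{u\le t}W_\infty(u)\ge c\,t^{1/(2\tau-3)} .
\end{equation}
(b) If $2<\tau\le3$, then for $C\le r\le cL^{(\tau-1)/2}$ and all $t\ge r$,
\begin{equation}\label{eq:alpha}
\sup_{t-r\le u\le t}\langle\mathcal R(r,u)\rangle\ge c\,r^{1/(\tau-1)} .
\end{equation}
\end{theorem}

Thus $\beta\ge1/(2\tau-3)$ and $\alpha_{\rm loc}\ge1/(\tau-1)$ in the respective ranges, with no scaling hypothesis. The second bound holds at arbitrarily late times and so applies to the saturated regime. Both bounds are strictly above the KPZ values for $\tau<3$.

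\section{Effective growth exponent}

For $\tau<5/2$ the early-time width can be computed exactly. Taking the cutoff into account, the linear size of the largest blob deposited up to time $t$ is of order
\begin{equation}
\zeta=\min\big\{(Lt)^{1/\mu},\,L^{1/2}\big\}.
\end{equation}
Place the limit shape of the Eden model, normalized to unit area, on a flat substrate. Let $\kappa$ be the integral of the squared height of its upper boundary. A disc would give $\kappa=(10/3+\pi)/\pi^{3/2}\approx1.16$.

\begin{theorem}\label{th:early}
Let $2\le\tau<5/2$ and $\epsilon>0$. Let $L\to\infty$ with $1\le t\le L^{-\epsilon}\zeta^{5-2\tau}$, and let $s_i$ be the sizes of the deposited blobs. Then, in probability,
\begin{equation}\label{eq:sum}
W^2(L,t)=\big(1+o(1)\big)\frac{\kappa}{L}\sum_i s_i^{3/2}.
\end{equation}
Set $\theta=t/L^{\tau-2}$.

(i) If $\theta\to0$, then $L\,(Lt)^{-3/\mu}W^2$ converges in law to a positive stable variable of index $\mu/3$.

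(ii) If $\theta$ tends to a positive finite limit, then $W^2/\sqrt L$ converges in law to $\mathcal S_\theta$, where
\begin{equation}\label{eq:laplace}
\log\langle e^{-\lambda\mathcal S_\theta}\rangle=-p_0\theta\int_0^1\big(1-e^{-\lambda\kappa\sigma^{3/2}}\big)\frac{d\sigma}{\sigma^{\tau}} .
\end{equation}

(iii) If $\theta\to\infty$, then in probability
\begin{equation}
W^2=\big(1+o(1)\big)\frac{2\kappa p_0}{5-2\tau}\;t\,L^{5/2-\tau}.
\end{equation}
\end{theorem}

The dominance of single events in case (i) is the counterpart for blobs of the mechanism studied in Ref.~\cite{LS}. Cases (ii) and (iii) fall inside the time window when $\tau<9/4$.

In all three cases the typical width is of order $(t\,\zeta^{5-2\tau})^{1/2}$, which makes its dependence on the second length explicit. The effective growth exponent $\beta_e=d\log W/d\log t$ of this typical width is
\begin{equation}
\beta_e=\begin{cases}\dfrac{3}{4(\tau-1)}, & t\ll L^{\tau-2},\\[2mm] \dfrac12, & t\gg L^{\tau-2}.\end{cases}
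\end{equation}
It varies continuously with $\tau$ at first, and drops when $\zeta$ meets the cutoff. At $\tau=2$, the case displayed in Ref.~\cite{MGB}, we obtain
\begin{equation}
W^2\simeq\frac{12\kappa}{\pi^2}\,t\sqrt L,\qquad 1\ll t\le L^{1/2-\epsilon},
\end{equation}
with no adjustable parameter.

The FV ansatz requires the width at fixed $t$ to remain bounded as $L\to\infty$. For $\tau<5/2$ it instead diverges as $L^{(5-2\tau)/(4\tau-4)}$, so the ansatz fails whatever the values of $\alpha$ and $z$. For $\tau>5/2$ the width converges, by Theorem~\ref{th:bounds}(a). The threshold for this size dependence is therefore $5/2$, where $\langle s^{3/2}\rangle$ becomes finite.

\section{Discussion: Competition between rare blobs and the cutoff}

We have not determined the saturation exponents, nor proved that KPZ scaling holds for $\tau>7/2$. The following scaling argument is not a proof, but it suggests how our bounds fit together.

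Following Refs.~\cite{Zhang,Krug}, suppose that the width is set by the largest blob in a correlation volume, so that $W^\mu\sim\xi t$. Suppose also that the velocity depends quadratically on the slope, so that $W/t\sim(W/\xi)^2$. For $2<\tau<7/2$, typical fluctuations then have
\begin{equation}
\alpha_{\rm loc}=\frac{3}{2\tau-1},\qquad\beta=\frac{3}{4\tau-5},
\end{equation}
in agreement with Theorem~\ref{th:bounds}. This regime ends when $W$ reaches the cutoff $\sqrt L$, at $\xi_c\sim L^{(2\tau-1)/6}$ and $t_c\sim L^{(4\tau-5)/6}$. Beyond that point the noise is bounded, and KPZ growth should take over. The saturated width is then $\sqrt L\,(L/\xi_c)^{1/2}$ and the saturation time is $t_c(L/\xi_c)^{3/2}$. We therefore conjecture
\begin{equation}
\alpha=\frac{13-2\tau}{12},\qquad z=\frac{11+2\tau}{12}.
\end{equation}
These values obey $\alpha+z=2$ and reach the KPZ point at $\tau=7/2$. At $\tau=3$ the predicted excess over the KPZ width grows only as $L^{1/12}$, which may explain why it was not detected for $L\le10^5$. The variance of $h_{\max}$, which enters Eq.~\eqref{eq:main}, should provide a more sensitive test.

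\appendix

\section{Methods}

\subsection{Eden cluster}

We use three properties of Eden clusters. The first is that their law is invariant under vertical reflection.

The second is Richardson's shape theorem~\cite{Richardson}. There is a convex body $\mathcal K$ of unit area, with the origin in its interior, such that for each $\epsilon>0$ the cluster lies between $(1-\epsilon)\sqrt s\,\mathcal K$ and $(1+\epsilon)\sqrt s\,\mathcal K$ with probability tending to one as $s\to\infty$. Call a blob \emph{full} if it contains the square of half-side $c_0\sqrt s$ centered on its seed. We fix $c_0>0$ so that large blobs are full with probability at least $1/2$. Hence, for $C\le S\le L/2$,
\begin{equation}\label{eq:full}
\text{full blobs with }s\in[S,2S]\text{ have rate}\ge cS^{1-\tau}
\end{equation}
per column.

The third concerns $R$, defined as one plus the larger of the width and the height of the blob:
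\begin{equation}\label{eq:R}
\Pr(R>\lambda\sqrt s\mid s)\le Ce^{-c\lambda}.
\end{equation}
To see this, fill each empty neighbor of the cluster at rate one. A cluster of $k$ cells has at least $\sqrt k$ empty neighbors, so the time $T_s$ needed to reach $s$ cells satisfies $\langle e^{T_s/2}\rangle\le e^{2\sqrt s}$. By counting paths, the cluster reaches distance $n$ before time $n/30$ with probability at most $4^n(n/30)^n/n!\le e^{-n}$. The radius at size $s$ thus reaches $n$ with probability at most $e^{-n}+e^{2\sqrt s-n/60}$, which gives Eq.~\eqref{eq:R}. Summing over $s$, blobs with $R>y$ have rate at most $Cy^{-\mu}$ per column.

\subsection{Heights as optimal paths}

Define the bond heights $g(j,t)=\max\{h(j,t),h(j+1,t)\}$. The \emph{support} of a blob is the set of bonds $j$ such that it occupies column $j$ or $j+1$. Let $a^+(j)$ and $a^-(j)$ be its top and bottom over these two columns, measured in its own frame. The deposition rule becomes
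\begin{equation}
g(j)\to a^+(j)+\max_{k}\,[g(k)-a^-(k)],
\end{equation}
with $j$ and $k$ in the support. This is a heap of pieces~\cite{Viennot}.

A \emph{path} moves forward in time and stays on its bond. When a blob covering its bond $k$ arrives, it may \emph{use} the blob, by jumping to any bond $j$ of the support and gaining $a^+(j)-a^-(k)$. Both the jump and the gain are at most $R$. Let $G(k,u;j,t)$ be the largest total gain from $(k,u)$ to $(j,t)$. Iterating the rule gives
\begin{equation}\label{eq:lpp}
g(j,t)=\max_k\,[g(k,u)+G(k,u;j,t)].
\end{equation}
With $u=0$, this formula also defines the process for $L=\infty$. It has three consequences.
\begin{itemize}
\item Adding a blob never lowers a height.
\item A full blob gives a gain of at least $c_0\sqrt s$ to a path that stays on a bond within distance $c_0\sqrt s$ of its seed.
\item Reversing time and reflecting all blobs vertically preserves the gains and the law of the arrivals. Hence the profile
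\begin{equation}\label{eq:dual}
g^*(k)=\max_jG(k,u;j,t)
\end{equation}
has the law of $g(\cdot,t-u)$, and it is independent of $g(\cdot,u)$. For monomers such a duality appears in Ref.~\cite{Penrose}.
\end{itemize}

\subsection{Adding one blob}

Mark a class of arrivals, whose number $N$ is Poisson with finite mean $n$. A prime denotes the system with one extra arrival, drawn independently from the normalized intensity of that class. The Mecke formula gives $\langle F'\rangle=\langle NF\rangle/n$ for any observable $F$. By the Cauchy--Schwarz inequality,
\begin{align}
\Var F&\ge n\,\langle F'-F\rangle^2,\label{eq:one}\\
{\Pr}'(E)^2&\le(1+1/n)\Pr(E)\label{eq:ac}
\end{align}
for any event $E$. Bounds of the type~\eqref{eq:one} go back to Wehr and Aizenman~\cite{WA}.

We also use the Poisson variance identity~\cite{LP}. Let $\nu$ be the law of a blob $B$, and let $D_{x,u,B}F$ be the change of a square-integrable $F$ when $B$ is added at $(x,u)$. Then
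\begin{equation}\label{eq:co}
\Var F=\int du\sum_x\int\nu(dB)\Big\langle\langle D_{x,u,B}F\mid\mathcal F_u\rangle^2\Big\rangle,
\end{equation}
where $\mathcal F_u$ is generated by the arrivals after time $u$.

\subsection{Path bounds}

Let $\Gamma$ be the largest value of $\Sigma=\sum_iR_i$, summed over the blobs used, among paths of duration $t$ ending at a given bond. It bounds the height there, as well as the lateral reach of those paths. The next estimate is of the kind known for greedy lattice animals and greedy paths~\cite{Martin,GM}.

\begin{lemma}
(a) If $\mu>2$, then $\langle\Gamma\rangle\le Ct$. For $1\le p<\mu-1$ and fixed $t$, $\langle\Gamma^p\rangle$ is bounded uniformly in $L\le\infty$.

(b) Let $2\le\mu<3$ and $L<\infty$, and keep only blobs with $R\le y$, where $y\le L^2$. Then
\begin{gather*}
\langle\Gamma\rangle\le Ct\log^3L,\qquad
\langle\Gamma^2\rangle\le C(t^2+ty^{3-\mu})\log^6L,\\
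\Pr\big(\Gamma>C(t+y)\log^3L\big)\le L^{-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Blobs of class $k\ge1$, those with $2^{k-1}<R\le2^k$, have rate $\rho_k\le C2^{-k\mu}$. For a time-ordered sequence of $n$ blobs of class $k$, let $V$ be the total distance covered by starting at the given bond and visiting their seeds backward in time. Put $\epsilon_k=1/(10k^2)$, and let $\Gamma_k\ge0$ be the maximum of $2^kn-\epsilon_kV$ over all such sequences, including the empty one.

The class-$k$ blobs used by a path form such a sequence, with $V_k\le3\Sigma$. Since $3\sum_k\epsilon_k\le1/2$, we have $\Sigma/2\le\sum_k(2^kn_k-\epsilon_kV_k)$. Therefore $\Gamma\le2\sum_k\Gamma_k$.

Set $X_k=2^{-k}\Gamma_k$. Bounding the maximum by a sum,
\begin{equation}
\langle e^{X_k}\rangle\le\sum_{n\ge0}\frac{(e\,t\rho_k)^n}{n!}\Big(\sum_{d\in\mathbb Z}e^{-\epsilon_k2^{-k}|d|}\Big)^n\le e^{A_k},
\end{equation}
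with $A_k=Ctk^22^{k(1-\mu)}$. It follows that $\langle X_k\rangle\le A_k$ and $\Pr(X_k>A_k+a)\le e^{-a}$. Moreover $\|X_k\|_p\le C_p(A_k+A_k^{1/p})$. For $A_k\le1$ this comes from $X^p\le C_p(e^X-1)$, and otherwise from the tail bound. Multiplying by $2^k$ and summing over $k$ gives all the claims, with $a=3\log L$ for the last one.
\end{proof}

\section{Material}

\subsection{Failure of KPZ scaling}

\begin{proof}[Proof of Theorem~\ref{th:nogo}]
Take $\eta=c_0/6$ and $F=h_{\max}(t)=\max_jg(j,t)$. Mark the full blobs with $L/2\le s\le L$ that arrive during $[t/3,2t/3]$. By Eq.~\eqref{eq:full}, $n\ge ctL^{2-\tau}$.

Let the extra blob arrive at $(x,u)$. By Eqs.~\eqref{eq:lpp} and \eqref{eq:dual},
\begin{equation}
F=\max_k\,[g(k,u)+g^*(k)].
\end{equation}
The bound~\eqref{eq:smooth} passes from $h$ to $g$. Both $u$ and $t-u$ lie in $[t/3,2t/3]$, so the two independent profiles both satisfy it with probability at least $1/4$. In that case $g+g^*\ge F-2\eta\sqrt L$ on at least $\Lambda$ bonds around the maximizer.

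The position $x$ is uniform and independent of the profiles. A path staying on bond $x$ gains at least $c_0\sqrt{L/2}\ge4\eta\sqrt L$ from the extra blob. Thus $F'\ge F$ always, and
\begin{equation}\label{eq:gain}
\Pr\big(F'\ge F+2\eta\sqrt L\big)\ge\frac{\Lambda}{4L}.
\end{equation}
Inserting this in Eq.~\eqref{eq:one} proves Eq.~\eqref{eq:main}.

Suppose now that the field~\eqref{eq:kpz} converges along some sequence, and take $t=L^{3/2}$. Continuity of the limit allows $\Lambda=\lfloor\delta L\rfloor$ for some $\delta>0$, and $Y=[F-a_L(1)]/\sqrt L$ is tight. Together with Eq.~\eqref{eq:gain}, this keeps $\langle\arctan Y'-\arctan Y\rangle$ bounded away from zero. But Eq.~\eqref{eq:one}, applied to $\arctan Y$, bounds this quantity by $\pi/(2\sqrt n)$. Since $n\ge cL^{7/2-\tau}\to\infty$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Eq.~\eqref{eq:holder}, the largest of the $O(L2^{-k})$ dyadic increments of length $2^k$ has $p$-norm at most $C(L2^{-k})^{1/p}2^{k/2}$. Summing over $2^k\le2\Lambda$, the left side of Eq.~\eqref{eq:smooth} has $p$-norm at most $C\sqrt L\,(\Lambda/L)^{1/2-1/p}$.

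We may therefore take $\Lambda=\lfloor\delta L\rfloor$ in Theorem~\ref{th:nogo}, for a small fixed $\delta$. The same estimate with $\Lambda=\lfloor L/2\rfloor$ shows that $\langle(h_{\max}-\overline h)^2\rangle$ and $\langle W^2\rangle$ are at most $CL$. Hence $\Var\overline h\ge ctL^{3-\tau}-CL$, which exceeds $\langle W^2\rangle$ for $t\ge C'L^{\tau-2}$.
\end{proof}

\subsection{Growth exponent}

\begin{proof}[Proof of Theorem~\ref{th:bounds}(a)]
Let $\mu>3$ and fix $t$. By part (a) of the Lemma, $h(0,t)$ is determined by the blobs with seeds in $[-M,M]$, outside an event of probability $Ct/M$. It also has a moment of order $p>2$ bounded uniformly in $L$. The law of the arrivals in $[-M,M]$ converges in total variation as $L\to\infty$. Consequently $\Var h(0,t)$ converges and $\Var\overline h\to0$. So $W_\infty^2(t)$ exists and equals $\Var h(0,t)$ on the infinite line.

We now work on the line, with $3<\mu\le4$. The variance of a maximum of two variables is at most the sum of their variances, so $\Var g\le2\Var h$. Fix a large constant $w_0$. Let $w$ be the least integer $w\ge w_0$ such that $\Var g(0,u)\le w^2$ for all $u\le2t$. It suffices to show that $w^{\mu-1}\ge ct$. Put $K_0=2/p_0$. We may assume $K_0w\le t$, since otherwise there is nothing to prove.

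\emph{Block maxima.} The mean $m(u)=\langle g(0,u)\rangle$ is nondecreasing, and $m(2t)\le Ct$. Therefore
\[
\int_0^t[m(u+K_0w)-m(u)]\,du\le CK_0wt .
\]
For a suitable constant $K$, at least half of the times $u\in[0,t]$ thus satisfy $m(u+K_0w)\le m(u)+Kw$. Fix such a time.

Cut the line into blocks of $w$ bonds, and let $Z_i$ be the maximum of $g(\cdot,u)$ over block $i$. Monomers move a path by one bond in a chosen direction at rate $p_0$, with positive gain. With conditional probability at least $1/2$, they carry the height $Z_i$ to the left end of the block within a time $K_0w$. Chebyshev's inequality at time $u+K_0w$ then gives
\begin{equation}\label{eq:block}
\Pr\big(Z_i>m(u)+Kw+a\big)\le2w^2/a^2 .
\end{equation}

\emph{Choice of scale.} Let $F=g(0,t)$ and condition on $\mathcal F_u$. This fixes the profile $G(k)=G(k,u;0,t)$, which is finite on finitely many bonds and independent of $g(\cdot,u)$. For each block in which it is somewhere finite, let $k_i$ maximize $G$ over the block, and set $d_i=\max G-G(k_i)$. Define $y>0$ by
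\begin{equation}\label{eq:y}
\sum_i(y+d_i)^{-2}=\frac1{8w^2}.
\end{equation}
One of the $d_i$ vanishes, so $y\ge w$. By Eq.~\eqref{eq:block} with $a=y+d_i$ and a union bound, with probability at least $3/4$,
\[
F\le m(u)+\max G+Kw+y .
\]
For each $i$, we also have $g(k_i,u)\ge m(u)-2w$ with probability at least $3/4$. With probability at least $1/2$, therefore,
\begin{equation}\label{eq:deficit}
F-g(k_i,u)-G(k_i)\le K'(y+d_i),
\end{equation}
where $K'=K+3$.

\emph{Effect of one blob.} Define $S_i$ by $c_0\sqrt{S_i}=2K'(y+d_i)$. Consider the full blobs with $s\in[S_i,2S_i]$ and seed in block $i$. Their total rate is at least $cw(y+d_i)^{-\mu}$, by Eq.~\eqref{eq:full}. Each of them gives a gain of at least $2K'(y+d_i)$ on bond $k_i$. By Eq.~\eqref{eq:deficit},
\[
\langle DF\mid\mathcal F_u\rangle\ge\tfrac12K'(y+d_i).
\]
Different blocks correspond to different seeds. The integrand of Eq.~\eqref{eq:co} at time $u$ is thus at least the average of
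\[
cw\sum_i(y+d_i)^{2-\mu}\ge cw^{5-\mu}\sum_i(y+d_i)^{-2}=\frac c8\,w^{3-\mu}.
\]
Here we used $\mu\le4$, $y\ge w$ and Eq.~\eqref{eq:y}. Integrating over $u$ gives $w^2\ge\Var F\ge ctw^{3-\mu}$, that is, $w^{\mu-1}\ge ct$. Since $\mu-1=2\tau-3$, Eq.~\eqref{eq:beta} follows.
\end{proof}

\subsection{Local roughness}

\begin{proof}[Proof of Theorem~\ref{th:bounds}(b)]
Put $\ell=r^{1/(\tau-1)}$ and $S=(\ell/c_0)^2$. The bounds on $r$ ensure that $C\le S\le L/2$ and that the window fits in the ring. Fix a small $\epsilon>0$. Mark the full blobs with $s\in[S,2S]$ and $R\le r/5$, whose seed lies in $[r/2,3r/4]$ and whose arrival time lies in $[t-\epsilon r,t]$. Since $\ell=o(r)$, Eqs.~\eqref{eq:full} and \eqref{eq:R} give $n\ge c\epsilon r^2\ell^{-\mu}=c\epsilon$.

Let the extra blob arrive at $(x,u)$, and put $x_0=-\lfloor r/2\rfloor$. Let $M_1$ be the best gain from $(x,u)$ up to time $t$, using only blobs with seeds within $r/5$ of $x$. Let $M_2$ be the best gain from time $u$ to $(x_0,t)$, using only blobs with seeds within $r/5$ of $x_0$. These variables are independent and, by time reversal, identically distributed. Hence $\Pr(M_1\ge M_2)\ge1/2$.

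By part (a) of the Lemma, outside an event of probability $C\epsilon\le1/8$, all paths from $(x,u)$ and all paths to $(x_0,t)$ over this time interval have $\Sigma<r/5$. The restrictions are then void. After the blob is added, some bond of the window has final height at least $g(x,u)+\ell+M_1$. On the other hand,
\[
g(x_0,t)\le\max_{|k|<r}g(k,u)+M_2,
\]
and this height is unaffected by the extra blob. So $\mathcal R'(r,t)\ge\ell-\mathcal R(r,u)$ with probability at least $3/8$.

If $\langle\mathcal R(r,u)\rangle>\ell/16$ for some $u\in[t-r,t]$, we are done. Otherwise Markov's inequality gives $\mathcal R'(r,t)\ge\ell/2$ with probability at least $1/4$. By Eq.~\eqref{eq:ac}, $\mathcal R(r,t)\ge\ell/2$ then has probability bounded below, which proves Eq.~\eqref{eq:alpha}.
\end{proof}

\subsection{Early-time width}

\begin{proof}[Proof of Theorem~\ref{th:early}]
Put $\Omega=t\zeta^{3-\mu}$. As $2\le\mu<3$, the hypothesis gives
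\begin{equation}\label{eq:window}
\zeta\ge L^{1/3},\qquad t^2\le L^{-\epsilon}\Omega,\qquad t\le L^{-\epsilon}\zeta .
\end{equation}
We first show that $W^2-\kappa L^{-1}\sum_is_i^{3/2}=o(\Omega)$ in probability.

\emph{Reduction.} Fix $K\ge1$ and delete the blobs with $s>K\zeta^2$. This changes the system with probability at most $CK^{1-\tau}$, and we let $K\to\infty$ after $L\to\infty$. Define
\[
\delta=\epsilon/7,\quad y=\zeta L^{-\delta},\quad d=y\log^4L,\quad D=\zeta\log^6L .
\]
Call a blob small if $R\le y$, and large otherwise. By Eq.~\eqref{eq:R} and part (b) of the Lemma, the following hold with probability tending to one:
\begin{itemize}
\item every blob has $R\le\zeta\log^2L$;
\item every path has $\Sigma\le D$;
\item every path using only small blobs has $\Sigma\le d$.
\end{itemize}
We work on this event.

For a large blob $i$, let $U_i$ be the set of sites within distance $d$ of its support. Call the blob isolated if $U_i$ meets no other $U_j$. Let $\hat a_i(x)$ be its top profile measured from its lowest point, extended by zero.

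Paths ending outside $\bigcup_iU_i$ use only small blobs. If blob $i$ is isolated, a path ending in $U_i$ uses no other large blob. For $x\in U_i$ we then have
\[
\hat a_i(x)\le h(x,t)\le2d+\max_{|x'-x|\le d+1}\hat a_i(x').
\]
Let $I_i^-$ and $I_i^+$ be the sums over $U_i$ of the squares of these two bounds. It follows that
\begin{multline}\label{eq:errors}
\Big|\sum_xh(x,t)^2-\kappa\sum_is_i^{3/2}\Big|\le\sum_x\Gamma_{\rm small}(x)^2+\kappa\sum_{\rm small}s_i^{3/2}\\
+\sum_{\rm large}\max_\pm\big|I_i^\pm-\kappa s_i^{3/2}\big|+CD^3N_{\rm pair}.
\end{multline}
Here $\Gamma_{\rm small}(x)$ is $\Gamma$ computed with small blobs only, and $N_{\rm pair}$ counts the pairs of large blobs with seeds within distance $4D$.

\emph{The four errors.} Each term on the right has mean $o(L\Omega)$.

By the Lemma, the first has mean at most $CL(t^2+ty^{3-\mu})\log^6L$, which is $o(L\Omega)$ by Eq.~\eqref{eq:window}. Small blobs have $s\le y^2$, so the second has mean at most $CLty^{3-\mu}$.

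In the third, a large blob with $s<\zeta^2L^{-\delta}$ contributes at most $CR^3\log^{12}L$. These contributions have total mean at most $CL\Omega\,L^{-\delta(3-\mu)/2}\log^{12}L$. For the remaining blobs, $s\to\infty$ and $d/\sqrt s\to0$ uniformly, so the shape theorem gives $I^\pm/s^{3/2}\to\kappa$ in probability. The convergence holds in mean, because $I^\pm\le C(R+d)^3$ and Eq.~\eqref{eq:R} applies. Since $\langle\sum_is_i^{3/2}\rangle\le C_KL\Omega$, their total is $o(L\Omega)$ as well.

The fourth has mean at most
\[
CLt^2y^{-2\mu}D^4=CL\Omega\;t\zeta^{1-\mu}L^{2\mu\delta}\log^{24}L .
\]
This is $o(L\Omega)$, because $t\zeta^{1-\mu}\le L^{-\epsilon}$ and $2\mu\delta<6\epsilon/7$.

Finally, $\langle\overline h\rangle\le Ct\log^3L$, so $\overline h^{\,2}=o(\Omega)$ in probability. This proves the claim.

\emph{Limit laws.} We return to the full system. For small $\gamma>0$, the number of blobs with $s\in[\gamma\zeta^2,2\gamma\zeta^2]$ is Poisson with mean at least $c\gamma^{1-\tau}Lt\zeta^{-\mu}$, and $Lt\zeta^{-\mu}\ge1$. Hence $L^{-1}\sum_is_i^{3/2}\ge c\gamma^{5/2-\tau}\Omega$ with probability at least $1-C\gamma^{\tau-1}$. The additive error is therefore a relative one, which proves Eq.~\eqref{eq:sum}.

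For a Poisson sum,
\[
\log\big\langle e^{-\lambda\sum_if(s_i)}\big\rangle=-Lt\sum_sP(s)\big(1-e^{-\lambda f(s)}\big).
\]
Take $f(s)=\kappa(s/L)^{3/2}$. The right side is a Riemann sum for Eq.~\eqref{eq:laplace}, and the integral converges at the origin because $\tau<5/2$. This gives (ii). Dividing $f$ by $\theta\to\infty$ gives the limit $-\lambda\kappa p_0/(5/2-\tau)$, and hence (iii). For $\theta\to0$, take $f(s)=\kappa s^{3/2}(Lt)^{-3/\mu}$. The limit is
\[
-p_0\int_0^\infty\big(1-e^{-\lambda\kappa\sigma^{3/2}}\big)\frac{d\sigma}{\sigma^\tau}\;\propto\;-\lambda^{\mu/3},
\]
which proves (i).
\end{proof}

\end{document}
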